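\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\smax}{s_{\max}}
\newcommand{\smin}{s_{\min}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}

\title{Tight Bounds and Sharp Thresholds for\\ Group Testing with Inhibitors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In group testing with inhibitors, $n$ items include $d$ defectives and $r$ inhibitors, and a pooled test is positive exactly when it contains a defective and no inhibitor. The model describes screening tasks in which some compounds suppress the signal of others. For non-adaptive testing with vanishing error probability and $d=o(r)$, the known bounds (Ganesan et al., 2014) differ by a factor of $\log(r/d)$, both for recovering the two sets and for recovering the defectives alone. We close these gaps. Recovering both sets takes $\Theta((d+r^2/d)\log n)$ tests whenever $d+r\le n^{1-\Omega(1)}$. For $r=\Theta(n^\theta)$ and $d=o(r)$, we find the exact leading constant over all designs if $\theta\le0.395$, if $d\ge r^{1/4}$, or if $d=1$, and we bound it within a factor of $1.14$ otherwise. Bernoulli designs are optimal in the first two cases. In the third, a design built from affine planes is optimal, and its constant can be strictly smaller. For recovering only the defectives, with $r=\Theta(n^\theta)$, $d\to\infty$ and $d=o(r)$, we show that the threshold is exactly $r\log d/\log^2 2$.
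\end{abstract}

\section{Introduction}

Group testing aims to find a few defective items in a large population by testing pools of items, where a pool is positive if it contains a defective \cite{Dor43,AJS19}. In blood screening and drug discovery, a pool may also contain a substance that blocks the reaction. Farach, Kannan, Knill and Muthukrishnan \cite{FKKM97} modelled this by adding \emph{inhibitors}, any one of which makes a pool negative. The inhibitors may be a nuisance, or they may be the compounds that the experimenter wants to find.

An inhibitor shows itself only in a pool that also contains a defective. An adaptive algorithm can find one defective and add it to all later pools. A non-adaptive design, whose pools are fixed in advance, cannot. Ganesan, Ebrahimi, Jaggi and Saligrama \cite{GEJS14} determined the resulting cost up to a logarithmic factor. This paper has two goals: (i) remove that factor; (ii) identify the leading constants, as has been done for standard group testing \cite{CGHL21}.

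\subsection{Problem Setup}

The items are $[n]=\{1,\dots,n\}$. The defective set $\cD$ and the inhibitor set $\cR$ form a uniformly random pair of disjoint sets of known sizes $d,r\ge1$. A \emph{design} is a list of pools $X_1,\dots,X_T\subseteq[n]$, chosen independently of $(\cD,\cR)$. The outcomes are
\begin{equation}
Y_t=\mathbf 1\{X_t\cap\cD\neq\emptyset,\ X_t\cap\cR=\emptyset\},\qquad t=1,\dots,T.
\end{equation}
We call a test \emph{active} if it contains a defective. By \emph{standard} group testing we mean the model without inhibitors.

The decoder sees the design and the outcomes. In \emph{full recovery} it must output $(\cD,\cR)$, and in \emph{defective recovery} it must output $\cD$. In either case, $P_e$ denotes its error probability. We say that $T$ tests \emph{suffice} if some design and decoder achieve $P_e\to0$, and that they \emph{fail} if $\liminf P_e>0$ for all designs and decoders. We call $\tau$ the \emph{threshold} if, for every $\epsilon>0$, $(1+\epsilon)\tau$ tests suffice and $(1-\epsilon)\tau$ tests fail. In converse proofs we may assume that the design is deterministic and has no empty pool.

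\subsection{Related Work}

Adaptively, $O((d+r)\log n)$ tests in expectation achieve full recovery \cite{FKKM97}. The zero-error problem is tied to cover-free families; see \cite{DV98,DGV05} for adaptive algorithms and \cite{CCF10,BKKE18} for non-adaptive designs. An extension in which each inhibitor blocks only some defectives is studied in \cite{GJS15}. In our setting, the best bounds known to us are the following.

\begin{theorem}\textup{\cite{GEJS14}}\label{thm:gejs}
Let $d+r\le n^{1-\Omega(1)}$. Then $O((d+r^2/d)\log n)$ tests suffice for full recovery, and $O((d+r)\log n)$ tests suffice for defective recovery. If $d=o(r)$, the two tasks require, respectively,
\begin{equation}
\Omega\Big(\frac{r^2\log n}{d\log(r/d)}\Big)\qquad\text{and}\qquad\Omega\Big(\frac{r\log n}{\log(r/d)}\Big)
\end{equation}
tests.
\end{theorem}

When $r/d$ is a power of $n$, each lower bound misses its upper bound by a factor of order $\log n$. If only bounds $d\le D$ and $r\le R$ are known, \cite{GEJS14} shows that $O((D+R^2)\log n)$ tests suffice for full recovery, with a gap of $\log R$ when $D=o(R^2)$.

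Standard group testing is understood much more precisely. Sharp results for Bernoulli designs are in \cite{SC16,Ald17}, and for constant column designs in \cite{JAS19,CGHL20}. The latter are optimal, by the following converse.

\begin{theorem}\textup{\cite{CGHL21}}\label{thm:std}
Fix $\alpha\in(0,1)$ and $\epsilon>0$, and let
\begin{equation}
\tau_{\rm std}=\max\Big\{\frac{\alpha}{\log^22},\frac{1-\alpha}{\log2}\Big\}n^\alpha\log n.
\end{equation}
In standard group testing with $\lceil n^\alpha\rceil$ defectives, every design with at most $(1-\epsilon)\tau_{\rm std}$ tests has success probability below $\epsilon$ for all large $n$.
\end{theorem}

Our proofs use several ideas from this literature. Applying Fano's inequality after revealing part of the hidden set is classical; see \cite{AS12}. Finding masked items by a correlation inequality goes back to \cite{MTT08,Ald19}, and diluting the population to make masking events nearly independent is due to \cite{CGHL21}. These tools do not directly give the constants here, because the design that the inhibitors face is selected by the random defective set. Its fluctuations turn out to change the answer.

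\subsection{Overview of the Paper}

The contributions are as follows.
\begin{itemize}
\item Section \ref{sec:full} treats full recovery. A counting-based converse (Theorem \ref{thm:count}) shows that the upper bounds of \cite{GEJS14} have the right order (Corollary \ref{cor:order}). We then determine the threshold in most regimes with $d=o(r)$ (Theorem \ref{thm:sharp}), and when $r=o(d)$ (Theorem \ref{thm:few}).
\item Section \ref{sec:def} treats defective recovery. For $r=\Theta(n^\theta)$, $d\to\infty$ and $d=o(r)$, the threshold is $r\log d/\log^22$ (Theorem \ref{thm:def}).
\end{itemize}

{\bf Notation.} Logarithms are natural, and $H_2$ is the binary entropy function in nats. We write w.h.p.\ for ``with probability $1-o(1)$''. For $\nu>0$, let $L(\nu)=-\log(1-e^{-\nu})$, and define
\begin{equation}
A(\nu)=\nu H_2(e^{-\nu}),\qquad B_0(\nu)=\nu^2e^{-\nu},\qquad B_1(\nu)=\nu^2L(\nu),
\end{equation}
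with $A(0)=A(\infty)=0$.

\section{Full Recovery}\label{sec:full}

\subsection{Counting-Based Converse and the Optimal Scaling}

Define the \emph{load} $\omega_t\in[0,\infty]$ of the pool $X_t$ by
\begin{equation}
e^{-\omega_t}=\binom{n-|X_t|}{r}\Big/\binom{n-1}{r}.
\end{equation}
This is the probability that the pool avoids $\cR$, given that a specified member of it is defective.

\begin{theorem}{\em (Counting-Based Bound)}\label{thm:count}
For all $n,d,r$, every design and decoder for full recovery satisfy
\begin{equation}
(1-P_e)\log\binom{n-d}{r}\le\log2+\frac dr\sum_{t=1}^T\Big(A(\omega_t)+\frac rn\Big).
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec:pf_count}.
\end{proof}

A pool that has a fair chance of avoiding $\cR$ is active with probability $O(d/r)$. Its outcome can have entropy of order $(d/r)\log(r/d)$, which is the estimate used in \cite{GEJS14}. The logarithmic part of that entropy concerns $\cD$, however, and it disappears once $\cD$ is revealed.

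\begin{corollary}{\em (Optimal Scaling)}\label{cor:order}
If $d+r\le n^{1-\Omega(1)}$, the optimal number of tests for full recovery is $\Theta((d+r^2/d)\log n)$. If one design must handle all $1\le d\le D$ and $1\le r\le R$, where $D+R\le n^{1-\Omega(1)}$, it is $\Theta((D+R^2)\log n)$.
\end{corollary}
\begin{proof}
The upper bounds are those of \cite{GEJS14}. Since $A$ is bounded, Theorem \ref{thm:count} gives $T=\Omega((r^2/d)\log n)$. Identifying $\cD$ from binary outcomes requires $T=\Omega(d\log n)$. For the second claim, take $(d,r)=(1,R)$ and $(D,1)$.
\end{proof}

\subsection{Sharp Thresholds}

For $i\in\{0,1\}$ and $\theta\in(0,1)$, define
\begin{equation}\label{eq:ci}
c_i(\theta)=\min_{3/2\le\nu\le2}\max\Big\{\frac{1-\theta}{A(\nu)},\frac{\theta}{B_i(\nu)}\Big\},\qquad\tau_i=c_i(\theta)\frac{r^2}{d}\log n.
\end{equation}

\begin{theorem}{\em (Many Inhibitors)}\label{thm:sharp}
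Let $r=\Theta(n^\theta)$ with $\theta\in(0,1)$, let $d=o(r)$, and fix $\epsilon>0$. For full recovery:
\begin{enumerate}
\item[(a)] $(1+\epsilon)\tau_0$ tests suffice, and $(1-\epsilon)\tau_1$ tests fail.
\item[(b)] If $d\ge r^{1/4}$, then $(1-\epsilon)\tau_0$ tests fail, so the threshold is $\tau_0$.
\item[(c)] If $d=1$, then $(1+\epsilon)\tau_1$ tests suffice, so the threshold is $\tau_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Sections \ref{sec:pf_ach} and \ref{sec:pf_conv}.
\end{proof}

\textit{Comparisons:} The function $A$ has maximum $0.8084$ at $\nu\approx1.722$, where $B_0\approx0.5299$. Hence $c_0=c_1\approx1.237(1-\theta)$ for $\theta\le0.395$, and part (a) gives the threshold for every $d=o(r)$. For $\theta\ge1/2$, we have $c_0=e^2\theta/4\approx1.847\theta$ and $c_1\approx1.708\theta$. In all cases $1\le c_0/c_1<1.14$, because $1\le B_1/B_0<1.14$ on $[3/2,2]$.

The difference between (b) and (c) comes from the number of active tests containing a given inhibitor. With one defective, this number can be made constant, because two points of an affine plane lie on exactly one common line. With many defectives, no design can suppress its fluctuations.

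In the opposite regime, inhibitors cost nothing to first order.

\begin{theorem}{\em (Few Inhibitors)}\label{thm:few}
If $d=\lceil n^\alpha\rceil$ with $\alpha\in(0,1)$, and $r=o(d)$, the threshold for full recovery is $\tau_{\rm std}$.
\end{theorem}
\begin{proof}
See Section \ref{sec:pf_few}.
\end{proof}

\subsection{Preliminary Definitions and Results}

We first record the analytic facts that we need. Write $z=e^{-\nu}$ and
\begin{equation}
w(\nu)=(e^\nu-1)L(\nu)=1-\sum_{j\ge1}\frac{z^j}{j(j+1)}.
\end{equation}
The function $w$ is concave, with $w(0+)=0$ and $1-z\le w<1$. Also $H_2(z)=z(\nu+w)$ and $z\le L\le z/(1-z)$. Differentiation gives
\begin{gather}
A'=z(\nu-\nu^2+\nu L+w),\qquad A''=z\Big((\nu-2)(\nu-L)-\frac{\nu}{1-z}\Big),\\
B_1'=\frac{\nu z}{1-z}(2w-\nu),\qquad B_1''=\frac{z}{1-z}\Big(2w-4\nu+\frac{\nu^2}{1-z}\Big),\qquad(\nu L)'=\frac{z}{1-z}(w-\nu).
\end{gather}
As $w(\nu)/\nu$ decreases and $w(1.8)>0.9$, the function $B_1$ increases up to a point $\nu_1\in(1.8,2)$ and then decreases. The same holds for $B_0$ with $\nu_0=2$. Let $\pi_i(\omega)$ be the point of $I_i=[3/2,\nu_i]$ nearest to $\omega$.

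Put $\kappa=e^{-3/2}<0.224$ and $u_0=L(3/2)$, and define $\varphi_1(u)=u$ and
\begin{equation}
\varphi_0(u)=\begin{cases}1-e^{-u},&u\le u_0,\\ \kappa+(1-\kappa)(u-u_0),&u>u_0.\end{cases}
\end{equation}
The function $\varphi_0$ is concave and vanishes at zero, so it is subadditive. Moreover, $\varphi_0(u)\le u$.

\begin{lemma}\label{lem:calc}
For $i\in\{0,1\}$, the following hold.
\begin{enumerate}
\item[(i)] $A$ and $B_i$ are concave on $I_i$, and $A(\omega)\le A(\pi_i(\omega))$ for all $\omega$.
\item[(ii)] $\nu L(\nu)\le\log^22<B_i(3/2)$ for all $\nu>0$.
\item[(iii)] If $0<\nu\le\omega$, then $\max\{\nu,1\}\,\nu\,\varphi_i(L(\nu))\le B_i(\pi_i(\omega))$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $[3/2,2]$ we have $\nu>L$, so $A''<0$. There we also have $2-4\nu+1.3\nu^2<0$, so $B_1''<0$, and $B_0$ is concave on $[2-\sqrt2,2+\sqrt2]$. For $\nu\le3/2$, we have $A'/z\ge\nu-\nu^2+\nu z+1-z>0$. For $\nu\ge1.8$, we have $A'/z\le-1.44+0.36+1<0$. This proves (i).

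The function $\nu L(\nu)$ is maximal where $w=\nu$, that is, at $\nu=\log2$. Since $\log^22<0.5<B_0(3/2)\le B_1(3/2)$, we obtain (ii), and also (iii) for $\nu\le1$.

It remains to bound $\nu^2\varphi_i(L(\nu))$. This equals $B_i(\nu)$, except when $i=0$ and $\nu<3/2$. In that case it equals $\kappa(1-w(3/2))\nu^2+(1-\kappa)B_1(\nu)$, which is increasing. Thus it increases up to $\nu_i$, where it has its maximum, and (iii) follows.
\end{proof}

The next lemma concerns standard group testing. It is essentially known from \cite{SC16} and \cite{CGHL20}. We include a proof because we need every fixed density $\nu$, and a block form of the constant column design.

\begin{lemma}\label{lem:std}
Fix $\nu,\epsilon>0$. Let $\cR$ be a set of $r=\Theta(n^\theta)$ items among $(1-o(1))n$ items, and consider the following designs with $m=O(r\log n)$ tests.
\begin{itemize}
\item Design $0$: each item joins each test independently with probability $1-e^{-\nu/r}$.
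\item Design $1$: in each of $\Delta$ rounds, each item independently joins one of $b$ tests uniformly at random, where $r/b\to\nu$ and $m=\Delta b$.
\end{itemize}
In design $i$, suppose that
\begin{equation}
m\ge(1+\epsilon)\,\nu\max\Big\{\frac{1-\theta}{A(\nu)},\frac{\theta}{B_i(\nu)}\Big\}r\log n.
\end{equation}
Then w.h.p.\ no other $r$-set hits the same tests as $\cR$. In design $1$, w.h.p.\ $\cR$ misses $(e^{-\nu}+o(1))b$ tests in every round.
\end{lemma}
\begin{proof}
The last claim follows from McDiarmid's inequality. For $J\subseteq\cR$ with $|J|=j\ge1$, let $U_J$ be the set of tests hit by $J$ but not by $\cR\setminus J$. Suppose that replacing $J$ by a set $J'$ of $j$ outside items preserves the outcomes. Then $J'$ hits all of $U_J$ and avoids every test missed by $\cR$.

\emph{Small $j$.} In design $0$, the variable $|U_J|$ is binomial, with mean
$me^{-\nu}(e^{\nu j/r}-1)\ge(1+\epsilon)\theta j\log n$. Hence, for $\lambda>0$,
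\begin{equation}
\E e^{-\lambda|U_J|}\le n^{-(1-e^{-\lambda})(1+\epsilon)\theta j}.
\end{equation}
In design $1$, let $j\le\eta_0r$, and condition on the placements of $\cR\setminus J$. By the last claim, we may assume that they leave at least $(e^{-\nu}-\eta_0)b$ tests empty in every round, for all $J$ at once. Each of the $\Delta j$ placements of $J$ then opens a new test with conditional probability at least $e^{-\nu}-(1+2\nu)\eta_0$. Thus, conditionally,
\begin{equation}
\E e^{-\lambda|U_J|}\le\big(1-e^{-\nu}+(1+2\nu)\eta_0+e^{-\lambda}\big)^{\Delta j},\qquad\text{where }\Delta L(\nu)\ge(1+\epsilon-o(1))\theta\log n.
\end{equation}
For large $\lambda$ and small $\eta_0$, both bounds are at most $n^{-(1+\epsilon/2)\theta j}$. Put $\gamma=\epsilon\theta/(4\lambda)$. By Markov's inequality and a union bound over at most $r^j$ sets, w.h.p.\ $|U_J|\ge\gamma j\log n$ whenever $j\le\eta_0r$.

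Choose $\eta\le\eta_0$ with $(2\nu\eta)^\gamma\le e^{-3}$. In either design, $j\le\eta r$ outside items hit $s$ given tests with probability at most $(2\nu\eta)^s$. So each of the at most $n^{2j}$ pairs $(J,J')$ preserves the outcomes with probability at most $n^{-3j}$. The sum over $j\le\eta r$ is $o(1)$.

\emph{Large $j$.} Let $a=j/r>\eta$, and fix a small $\xi>0$. By McDiarmid's inequality, every $\cR_1\subseteq\cR$ misses $m(e^{-\nu|\cR_1|/r}\pm\xi)$ tests, except with probability $2^re^{-\Omega(m)}=o(1)$. On this event, $|U_J|\ge m(e^{-\nu}(e^{\nu a}-1)-2\xi)$. In design $0$, a given $J'$ therefore preserves the outcomes with probability at most
\begin{equation}\label{eq:large}
\exp\Big(-m\big[e^{-\nu}(\nu a+w(\nu a))-\xi(\nu+2L(\nu\eta))\big]\Big).
\end{equation}
In design $1$, replace the $j$ placements in each round by a Poisson$(j)$ number, which makes the tests independent. That number equals $j$ with probability at least $1/(3\sqrt r)$. So \eqref{eq:large} holds up to a factor $(3\sqrt r)^\Delta e^{o(m)}=e^{o(m)}$.

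Concavity of $w$ gives $e^{-\nu}(\nu a+w(\nu a))\ge aH_2(e^{-\nu})$. For small $\xi$, the probability is thus at most $n^{-(1+\epsilon/2)(1-\theta)j}$. There are at most $2^r(en/j)^j=n^{(1-\theta)j}e^{O(r)}$ pairs $(J,J')$, and a union bound finishes the proof.
\end{proof}

For the converse bounds, let $r=\Theta(n^\theta)$ and fix a small $\delta>0$ with $(1+\delta)\theta<1$. Put
\begin{equation}
\smax=\frac nr\log^2n,\qquad\smin=\frac{n}{r^{1+\delta/2}},\qquad\rho_0=(1-\delta)\frac rn.
\end{equation}
A pool is \emph{large} if it has more than $\smax$ items. When $T\le n^3$, w.h.p.\ every large pool contains at least two inhibitors, by the Chernoff bound. A \emph{$p$-random set} contains each item independently with probability $p$.

\begin{definition}
Given a family $\cP$ of sets, an item $y\notin\cR_0$ is \emph{masked} by $\cR_0$ if every member of $\cP$ that contains $y$ meets $\cR_0$.
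\end{definition}

The following lemma is a quantitative form of the dilution argument of \cite{CGHL21}.

\begin{lemma}\label{lem:mask}
Let $\cP$ be a list of at most $n^3$ subsets of $[n]$, each of size at most $\smax$, with no item in more than $r^{3\delta}$ of them. Let $G$ be a set of items that lie in no member of size below $\smin/2$. Define
\begin{equation}
p_y=\prod_{X\in\cP:\,y\in X}\big(1-e^{-(1-3\delta)r|X|/n}\big),\qquad W=\sum_{y\in G}p_y.
\end{equation}
If $W\ge nr^{-1+9\delta}$, then w.h.p.\ a $\rho_0$-random set $\cR_0$ masks at least $W/8$ items of $G$. The probability bound is uniform in $\cP$ and $G$.
\end{lemma}
\begin{proof}
Let $U$ be $\mu$-random with $\mu=\rho_0r^\delta$, and form $\cR_0$ by keeping each element of $U$ with probability $r^{-\delta}$. Note that $\mu W\ge r^{10\delta}/2$. By the Chernoff and Chebyshev inequalities, w.h.p.:
\begin{itemize}
\item every member $X$ has $|X\cap U|\le2r^\delta\log^2n$;
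\item every member of size at least $\smin/2$ has $|X\cap U|-1\ge(1-\delta)\mu|X|$;
\item $\sum_{y\in G\cap U}p_y\ge\mu W/2$.
\end{itemize}
Fix such a $U$, and let $M$ be the set of masked items of $G$. By Harris's inequality, each $y\in G\cap U$ belongs to $M$ with probability at least $(1-r^{-\delta})p_y$. This event depends on at most $\Gamma=1+2r^{4\delta}\log^2n$ elements of $U$, and each element affects at most $\Gamma$ such events. So the variance of $|M\cap U|$ is at most $\Gamma^2$ times its mean. Since $\Gamma^2=o(\mu W)$, w.h.p.\ $|M\cap U|\ge\mu W/3$.

Now condition on $\cR_0$ instead. This determines $M$, and $U$ contains each element of $M$ independently with probability at most $\mu$. If $|M|<W/8$, then $|M\cap U|\ge\mu W/3$ has conditional probability $o(1)$, by Chebyshev's inequality. Hence $|M|\ge W/8$ w.h.p.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count} (Counting-Based Bound)}\label{sec:pf_count}

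Given $\cD$, the set $\cR$ is uniform over $\binom{n-d}{r}$ possibilities. Fano's inequality gives
\begin{equation}
(1-P_e)\log\binom{n-d}{r}\le\log2+\sum_tH(Y_t\mid\cD).
\end{equation}
Let $s=|X_t|$ and $p(\cD)=\PP(Y_t=1\mid\cD)$. Then
\begin{equation}
H(Y_t\mid\cD)\stackrel{(a)}{\le}\sum_{x\in X_t}\frac dn\,\E\big[H_2(p(\cD))\mid x\in\cD\big]\stackrel{(b)}{\le}\frac{sd}{n}H_2(e^{-\omega_t}),
\end{equation}
where (a) holds because $p(\cD)=0$ unless $X_t$ contains a defective, and (b) is Jensen's inequality. Finally, $e^{-\omega_t}\le(1-\frac{s-1}{n-1})^r\le e^{-r(s-1)/n}$, so
\begin{equation}\label{eq:size}
\frac{r|X_t|}{n}\le\omega_t+\frac rn.
\end{equation}
Substituting \eqref{eq:size} and using $H_2\le1$ proves the theorem.

\subsection{Proof of Theorem \ref{thm:sharp} (Achievability)}\label{sec:pf_ach}

By Theorem \ref{thm:gejs}, a separate batch of $O(r\log n)=o(\tau_i)$ tests identifies $\cD$ w.h.p. Given $\cD$, an active test is negative exactly when it meets $\cR$. The active tests thus form a standard instance for $\cR$, which we decode by exhaustive search. Let $\nu$ attain the minimum in \eqref{eq:ci}.

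\paragraph{General $d$} Use $(1+\epsilon/2)\tau_0$ pools, each $(1-e^{-\nu/r})$-random. Each is active with probability $1-e^{-\nu d/r}=(1+o(1))\nu d/r$. So w.h.p.\ there are $(1+\epsilon/2+o(1))\nu c_0r\log n$ active tests. On the non-defective items, they follow design $0$. Lemma \ref{lem:std} applies.

\paragraph{A single defective} Finite geometries are a classical source of pooling designs \cite{KS64}. We use them here to control the overlap of two items. Choose a prime $q$ with $r/q\to\nu$, and let $\Delta=\lceil(1+\epsilon/2)\nu c_1r\log n/(q+1)\rceil$. In each of $\Delta$ independent rounds, map every item to a uniformly random point of $\mathbb F_q^2$. For each line, test the items mapped to it. This uses $\Delta(q^2+q)=(1+\epsilon/2+o(1))\tau_1$ tests.

In each round, the active tests are the $q+1$ lines through the defective's point. Any other item either lands on that point, which we call a \emph{clash}, or lies on exactly one of these lines, uniformly at random. For the analysis, assign each clashing item to a uniformly random one of the $q+1$ lines. This yields design $1$ with $b=q+1$.

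W.h.p.\ no inhibitor clashes, since $\Delta r/q^2\to0$, and the conclusions of Lemma \ref{lem:std} hold. In particular, every round has a positive test. A candidate inhibitor set containing a clashing item would make a whole round negative, so it is ruled out. Every other candidate different from $\cR$ is ruled out by the lemma.

\subsection{Proof of Theorem \ref{thm:sharp} (Converse)}\label{sec:pf_conv}

We prove the converse in part (a), with $i=1$, and part (b), with $i=0$, together. Fix $\epsilon\in(0,1)$ and a design with $T\le(1-\epsilon)\tau_i$. Take $\delta$ sufficiently small in terms of $\epsilon$ and $\theta$.

\paragraph{Splitting into two cases} Let $\bar\nu$ be the average of the numbers $\pi_i(\omega_t)$. By Lemma \ref{lem:calc}(i),
\begin{equation}
\sum_tA(\omega_t)\le TA(\bar\nu),\qquad\sum_tB_i(\pi_i(\omega_t))\le TB_i(\bar\nu).
\end{equation}
Evaluating \eqref{eq:ci} at $\bar\nu$, we find that at least one of the following holds:
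\begin{align}
\frac d{r^2}\sum_tA(\omega_t)&\le(1-\epsilon)(1-\theta)\log n,\label{eq:caseA}\\
\frac d{r^2}\sum_tB_i(\pi_i(\omega_t))&\le(1-\epsilon)\theta\log n.\label{eq:caseB}
\end{align}
Under \eqref{eq:caseA}, Theorem \ref{thm:count} gives $P_e\ge\epsilon-o(1)$. We therefore assume \eqref{eq:caseB}. We will show that, with probability bounded away from zero, an inhibitor can be exchanged with a normal item without changing any outcome. Until the last step, ``pool'' means a pool that is not large.

\paragraph{Heavy items} Let $\deg(v)$ be the number of pools containing $v$, and $\deg(x,v)$ the number containing both $x$ and $v$. Call $v$ a \emph{hub} if $\deg(v)>r^{1+\delta}/d$. There are at most $T\smax d/r^{1+\delta}=O(nr^{-\delta}\log^3n)$ hubs. Put $K=r^{2\delta}$ and $\sigma=(1+\delta)d/n$, and let
\begin{equation}
\cH_x=\{v:\ v\text{ is a hub, or }\deg(x,v)>K\}.
\end{equation}
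Every non-hub $v$ satisfies
\begin{equation}\label{eq:nonhub}
\sigma\sum_x\deg(x,v)\le\sigma\deg(v)\smax\le2r^\delta\log^2n.
\end{equation}

\paragraph{Generating the hidden sets} If $i=1$, let $N_x=\mathbf 1\{x\in\cD\}$. If $i=0$, let the $N_x$ be independent Poisson$(\sigma)$ variables. In both cases put $S=\{x:N_x\ge1\}$. When $i=0$, w.h.p.\ $|S|\ge d$, and we take $\cD$ to be a uniform $d$-subset of $S$. Otherwise we draw $\cD$ afresh. In both cases,
\begin{equation}\label{eq:pair}
\E N_x\le\sigma,\qquad\PP(x,x'\in S)\le\sigma^2\quad(x\neq x').
\end{equation}
Let $\cR'$ and $\cR''$ be $\rho_0$-random sets, independent of each other and of the above. With $\cH_S=\bigcup_{x\in S}\cH_x$, set
\begin{equation}
\cR_-=\big((\cR'\cap\cH_S)\cup(\cR''\setminus\cH_S)\big)\setminus\cD.
\end{equation}
Given $S$ and $\cD$, this is a $\rho_0$-random subset of $[n]\setminus\cD$, so w.h.p.\ $|\cR_-|\le(1-\delta/2)r$. Obtain $\cR$ by padding $\cR_-$ to size $r$ with uniformly random non-defective items, drawing $\cR$ afresh if $|\cR_-|>r$. Then $(\cD,\cR)$ has the required law.

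Let $\rho=(1-4\delta)r/n$. For a pool $t$ and $x\in X_t$, put
\begin{equation}
\nu_{tx}=\rho|X_t\setminus\cH_x|,\qquad\eta_{tx}=\rho|X_t\cap\cH_x|.
\end{equation}
Call $(t,x)$ \emph{live} if $X_t\cap\cH_x\cap\cR'=\emptyset$. This has probability at most $e^{-\eta_{tx}}$. For items $x$ and $y$, define
\begin{equation}
u_y(x)=\sum_{t:\ (t,x)\text{ live},\ y\in X_t\setminus\cH_x}L(\nu_{tx}),\qquad E_y=\sum_xN_xu_y(x).
\end{equation}
The quantity $e^{-E_y}$ will serve as a lower bound on the probability that $y$ is masked.

\paragraph{Most items are good} Let
\begin{equation}
V=\Big\{v\notin S\cup\cH_S:\ \sum_{x\in S}\deg(x,v)\le2K\Big\}.
\end{equation}
Call $y$ \emph{good} if $y\in V$ and, for every pool $t$ containing $y$ and every $x\in X_t\cap S$,
\begin{equation}\label{eq:good}
|X_t\setminus\cH_x|\ge\smin,\qquad|X_t\cap V|\ge(1-\delta)|X_t\setminus\cH_x|,\qquad X_t\cap S\cap\cR'=\emptyset.
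\end{equation}
Shrinking $S$ keeps a good item good. We claim that a uniformly random $y$ is good w.h.p.

A non-hub $y$ lies in $V$ unless $y\in S$ or $\sum_{x\in S}\deg(x,y)>K$. By \eqref{eq:nonhub}, this has probability $n^{-\Omega(1)}$. For \eqref{eq:good}, it is enough to consider triples $(t,x,y)$ with $y\in X_t\setminus\cH_x$. Those violating the first condition contribute at most $T\smax\smin\sigma/n=o(1)$.

Now fix $(t,x)$ satisfying the first condition, and let $v\in X_t\setminus\cH_x$ with $v\ne x$. If $x\in S$ and $v\notin V$, then either $v\in S$ or $\sum_{x'\in S\setminus\{x\}}\deg(x',v)>K$. By \eqref{eq:nonhub} and \eqref{eq:pair}, this has probability at most $\sigma(\sigma+2r^{-\delta}\log^2n)$. The item $x$ itself forms at most a $1/\smin$ fraction of $X_t\setminus\cH_x$. By Markov's inequality, the probability that $x\in S$ and the second condition fails is $\sigma n^{-\Omega(1)}$. For the third condition, the corresponding probability is at most $\sigma\rho_0(1+\sigma\smax)=\sigma n^{-\Omega(1)}$. Since $T\smax^2\sigma/n=O(\log^5n)$, the claim follows.

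\paragraph{Changing the measure} Some items have unusually few active tests, and we locate them by a change of measure. Let $\cT$ be the set of non-hubs if $i=0$, and let $\cT=\emptyset$ if $i=1$. Let $\mathcal F$ be generated by $\cR'$ and $(N_x)_{x\notin\cT}$. Define
\begin{equation}
g_y(x)=\max\{e^{-u_y(x)},1-\kappa\},\qquad\Lambda_y=\prod_{x\in\cT}g_y(x)^{N_x}e^{\sigma(1-g_y(x))},\qquad F_y=E_y+\log\Lambda_y.
\end{equation}
Given $\mathcal F$, the variable $\Lambda_y$ is the likelihood ratio that changes the mean of $N_x$ to $\sigma g_y(x)$ for each $x\in\cT$. Let $\mathbb Q$ be the law obtained by choosing $y$ uniformly and making this change. Since $u_y+\log g_y\ge0$,
\begin{equation}\label{eq:Fm}
F_y\ge m_y:=\sigma\sum_{x\in\cT}(1-g_y(x))\ge0.
\end{equation}
The definition of $\varphi_0$ gives $g_y(u_y+\log g_y)+1-g_y=\varphi_0(u_y)$. By subadditivity of $\varphi_0$,
\begin{equation}\label{eq:meanF}
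\E_{\mathbb Q}F_y\le\frac{\sigma}{n\rho}\sum_t\sum_{x\in X_t}e^{-\eta_{tx}}\nu_{tx}\,\varphi^{(x)}(L(\nu_{tx})),
\end{equation}
where $\varphi^{(x)}=\varphi_0$ for $x\in\cT$ and $\varphi^{(x)}=\varphi_1$ otherwise. Terms with $\nu_{tx}=0$ are omitted.

Fix $t$, and put $\psi=\rho|X_t|=\nu_{tx}+\eta_{tx}$ and $\beta=B_i(\pi_i(\psi))$. We show that the inner sum in \eqref{eq:meanF} is at most $\beta/\rho$. We use the inequality $(\nu+\eta)e^{-\eta}\le\max\{\nu,1\}$, valid for $\nu,\eta\ge0$.
\begin{itemize}
\item If $i=1$, there are $\psi/\rho$ terms. By Lemma \ref{lem:calc}(iii), each is at most $\beta/\psi$.
\item If $i=0$, let $\zeta/\rho$ be the number of hubs in $X_t$, so that $\eta_{tx}\ge\zeta$ for all $x$. Then $(\psi-\zeta)e^{-\eta_{tx}}\le e^{-\zeta}\max\{\nu_{tx},1\}$. By Lemma \ref{lem:calc}(iii), the non-hubs contribute at most $e^{-\zeta}\beta/\rho$. By Lemma \ref{lem:calc}(ii), the hubs contribute at most $\zeta e^{-\zeta}\beta/\rho$. Finally, $(1+\zeta)e^{-\zeta}\le1$.
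\end{itemize}
The function $B_i\circ\pi_i$ is nondecreasing and Lipschitz, so \eqref{eq:size} gives $\beta\le B_i(\pi_i(\omega_t))+O(r/n)$. Combining this with \eqref{eq:caseB},
\begin{equation}
\E_{\mathbb Q}F_y\le\frac{1+\delta}{(1-4\delta)^2}(1-\epsilon+o(1))\log r\le(1-\epsilon/2)\log r.
\end{equation}
Let $\mathcal E_y$ be the event that $y$ is good and $F_y\le(1-\epsilon/4)\log r$. Under $\mathbb Q$, the set $S$ is stochastically smaller than under $\PP$, so $y$ is still good w.h.p. By \eqref{eq:Fm} and Markov's inequality, $\mathbb Q(\mathcal E_y)\ge\epsilon/5$ for large $n$.

\paragraph{The second moment} Let $\Xi=\frac1n\sum_y\Lambda_y\mathbf 1\{\mathcal E_y\}$. Then $\E\,\Xi=\mathbb Q(\mathcal E_y)\ge\epsilon/5$. If $i=1$, then $\Xi\le1$. If $i=0$, then
\begin{equation}
\E[\Lambda_y\Lambda_{y'}\mid\mathcal F]=e^{a_{yy'}},\qquad a_{yy'}=\sigma\sum_{x\in\cT}(1-g_y(x))(1-g_{y'}(x)).
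\end{equation}
By \eqref{eq:Fm}, the event $\mathcal E_y$ implies the $\mathcal F$-measurable event $m_y\le\log r$. On the latter event, $a_{yy'}\le\kappa\log r$, and so $e^{a_{yy'}}\le1+r^\kappa a_{yy'}$. For a non-hub $x$, at most $\deg(x)\smax\le nr^\delta\log^2n/d$ items $y'$ have $g_{y'}(x)<1$. Therefore
\begin{equation}
\E\,\Xi^2\le1+\frac{r^{\kappa+\delta}\log^3n}{d}=1+o(1),
\end{equation}
because $d\ge r^{1/4}$ and $\kappa+\delta<1/4$. In both cases, the Paley--Zygmund inequality gives $\Xi\ge\epsilon/10$ with probability at least $\epsilon^2/101$. On $\mathcal E_y$ we have $e^{-E_y}=\Lambda_ye^{-F_y}\ge\Lambda_yr^{-1+\epsilon/4}$. Hence, with at least that probability,
\begin{equation}\label{eq:W}
\sum_{y\text{ good}}e^{-E_y}\ge\frac{\epsilon}{10}\,nr^{-1+\epsilon/4}\ge nr^{-1+9\delta}.
\end{equation}

\paragraph{Exchanging two items} Condition on $(N_x)$, $\cD$ and $\cR'$ such that \eqref{eq:W} holds and $\cD\subseteq S$. Let $G$ be the set of good items. Let $\cP$ consist of the sets $X_t\cap V$, over the pools $t$ that meet $S$ and avoid $\cH_S\cap\cR'$. No item lies in more than $2K\le r^{3\delta}$ members of $\cP$.

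Suppose that a member $X_t\cap V$ contains $y\in G$, and pick $x\in X_t\cap S$. The pair $(t,x)$ is live, and $y\notin\cH_x$. By \eqref{eq:good}, $|X_t\cap V|\ge\smin/2$ and $(1-3\delta)r|X_t\cap V|/n\ge\nu_{tx}$. Thus $p_y\ge e^{-E_y}$.

Lemma \ref{lem:mask}, applied with $\cR_0=\cR''$, now gives w.h.p.\ a set $M\subseteq G$ of at least $nr^{-1+9\delta}/8$ masked items. The set $M$ is disjoint from $\cD\cup\cR_-$. Moreover, every active pool containing an item of $M$ meets $\cR_-$:
\begin{itemize}
\item If the pool contributes to $\cP$, it meets $V\cap\cR''$, which is contained in $\cR_-$.
\item Otherwise it meets $\cH_S\cap\cR'$. By the third condition in \eqref{eq:good}, it does so outside $\cD$.
\end{itemize}
W.h.p.\ the padding has at least $\delta r/2$ items, and $r|M|/n\to\infty$. So w.h.p.\ the padding contains some $y\in M$. Any fixed item enters the padding with probability $o(1)$, so w.h.p.\ there is also some $y'\in M\setminus\cR$.

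Replace $y$ by $y'$ in $\cR$. Every active pool containing either item still meets $\cR_-$, and w.h.p.\ every large pool still contains an inhibitor. Hence no outcome changes. The posterior is uniform over the pairs consistent with the outcomes, so any decoder errs with probability at least $1/2$ on outcomes that admit two such pairs. We conclude that $P_e\ge\epsilon^2/202-o(1)$.

\subsection{Proof of Theorem \ref{thm:few} (Few Inhibitors)}\label{sec:pf_few}

First use $\lceil32r\log n\rceil=o(\tau_{\rm std})$ pools, each $\frac1{2r}$-random. Since $r\le d$, a given non-inhibitor lies in a given pool, and that pool is positive, with probability at least $1/(16r)$. So w.h.p.\ the inhibitors are exactly the items that lie in no positive test.

Once $\cR$ is known, any further test yields the bit $\max\{Y_t,\mathbf 1\{X_t\cap\cR\ne\emptyset\}\}$. This is the standard outcome for the set $\cD\cup\cR$, which has size $(1+o(1))d$. Lemma \ref{lem:std}, applied to this set with design $1$ and $\nu=\log2$, recovers it from $(1+\epsilon/2)\tau_{\rm std}$ tests.

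For the converse, choose $j=o(d)$ with $d-j=\lceil(n-r-j)^\alpha\rceil$. Such a $j$ exists because the difference of the two sides starts nonnegative, falls in steps of at most one, and becomes negative at some $j=o(d)$. Reveal $\cR$ and $j$ random defectives. The outcomes are then functions of the standard outcomes on the remaining $n-r-j$ items, and Theorem \ref{thm:std} applies.

\section{Defective Recovery}\label{sec:def}

In this section the decoder need not find the inhibitors.

\subsection{The Threshold}

\begin{theorem}{\em (Defective Recovery)}\label{thm:def}
Let $r=\Theta(n^\theta)$ with $\theta\in(0,1)$, and suppose that $d\to\infty$ and $d=o(r)$. The threshold for defective recovery is
\begin{equation}
\frac{r\log d}{\log^22}.
\end{equation}
It is attained by a decoder that only counts the positive tests of each item.
\end{theorem}
\begin{proof}
See Sections \ref{sec:pf_def_ach} and \ref{sec:pf_def_conv}.
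\end{proof}

\textit{Comparisons:} If $d=n^{\Omega(1)}$, the upper bound $O(r\log n)$ in Theorem \ref{thm:gejs} has the right order. If $d=n^{o(1)}$, neither bound in that theorem does. The bottleneck is that each defective must appear in a pool free of inhibitors. Full recovery costs more by a factor of order $(r\log n)/(d\log d)$.

\subsection{Proof of Theorem \ref{thm:def} (Achievability)}\label{sec:pf_def_ach}

As in \cite{CGHL20,TS20}, we show that each defective keeps a fixed fraction of its tests free of collisions. As in \cite{TS20}, we also use that $d$ items with few tests each can produce only few positive outcomes.

Use design $1$ with $b=\lceil r/\log2\rceil$ and $\Delta=\lceil(1+\epsilon/2)\log d/\log2\rceil$. It has at most $(1+\epsilon)r\log d/\log^22$ tests for large $n$. Declare an item defective if it lies in at least $\gamma\Delta$ positive tests, where $\gamma>0$ is a small constant. No inhibitor is declared defective.

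By McDiarmid's inequality, w.h.p.\ the inhibitors hit $(1/2+o(1))b$ tests in every round. Given this, a defective has fewer than $\gamma\Delta$ positive tests with probability at most
\begin{equation}
e^{H_2(\gamma)\Delta}(1/2+o(1))^{(1-\gamma)\Delta}\le d^{-1-\epsilon/4},
\end{equation}
provided $\gamma$ is small enough. A union bound covers all $d$ defectives.

Each round has at most $d$ positive tests. A normal item is therefore declared defective with probability at most
\begin{equation}
2^\Delta(d/b)^{\gamma\Delta}=\exp\big(-\Omega(\log d\cdot\log(r/d))\big).
\end{equation}
Both $\log d$ and $\log(r/d)$ tend to infinity, and their sum is $\log r=\Theta(\log n)$. The bound is thus $n^{-\omega(1)}$, and a union bound covers all normal items.

\subsection{Proof of Theorem \ref{thm:def} (Converse)}\label{sec:pf_def_conv}

Let $T\le(1-\epsilon)r\log d/\log^22$, and take $\delta$ small. Let $V$ be the set of items that lie in at most $r^{3\delta}$ non-large pools. Let $\cP$ consist of the sets $X_t\cap V$ for the non-large pools. At most $T\smax/r^{3\delta}=o(n)$ items lie outside $V$, and at most $T\smin=o(n)$ items lie in a member of $\cP$ of size below $\smin$.

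With $\lambda=(1-3\delta)r/n$ and $p_y$ as in Lemma \ref{lem:mask}, Lemma \ref{lem:calc}(ii) gives
\begin{equation}
\sum_y\log\frac1{p_y}=\sum_{X\in\cP,\,X\neq\emptyset}|X|\,L(\lambda|X|)\le\frac{T\log^22}{\lambda}\le(1-\epsilon/2)\,n\log d.
\end{equation}
By Markov's inequality, at least $\epsilon n/4$ items have $p_y\ge d^{-1+\epsilon/4}$. Removing the $o(n)$ exceptional items leaves a set $G\subseteq V$ with
\begin{equation}
W\ge\frac\epsilon5\,nd^{-1+\epsilon/4}\ge nr^{-1+9\delta}.
\end{equation}

Generate $\cR$ by padding a $\rho_0$-random set $\cR_0$, which w.h.p.\ has at most $r$ items. By Lemma \ref{lem:mask}, w.h.p.\ $\cR_0$ masks at least $W/8$ items of $G$. Each of them enters the padding with probability $o(1)$, and w.h.p.\ every large pool contains an inhibitor. So w.h.p.\ there is a set $M$ of at least $W/10$ non-inhibitors all of whose pools contain an inhibitor.

Now draw $\cD$ uniformly from the non-inhibitors. Since $d|M|/n\to\infty$ and $d=o(n)$, w.h.p.\ $M$ contains both a defective and a normal item. Exchanging them changes no outcome. Hence $P_e\ge1/2-o(1)$, even if $\cR$ is revealed to the decoder.

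\section{Conclusion}

We have closed the logarithmic gaps for non-adaptive group testing with inhibitors, and obtained exact thresholds over all designs in broad scaling regimes. For full recovery with polynomially many inhibitors, we have not determined the constant in two cases. When $\theta>0.395$ and $2\le d<r^{1/4}$, we only know that it lies between $c_1(\theta)$ and $c_0(\theta)$. When $r=\Theta(d)$, we only know the order. It would also be useful to attain the thresholds of Theorem \ref{thm:sharp} with a polynomial-time decoder.

\begin{thebibliography}{99}
\bibitem{Dor43} R. Dorfman, ``The detection of defective members of large populations,'' \emph{Ann. Math. Statist.}, vol. 14, 1943.
\bibitem{AJS19} M. Aldridge, O. Johnson, and J. Scarlett, ``Group testing: An information theory perspective,'' \emph{Found. Trends Commun. Inf. Theory}, vol. 15, 2019.
\bibitem{FKKM97} M. Farach, S. Kannan, E. Knill, and S. Muthukrishnan, ``Group testing problems with sequences in experimental molecular biology,'' in \emph{Proc. Compression and Complexity of Sequences}, 1997.
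\bibitem{GEJS14} A. Ganesan, J. Ebrahimi, S. Jaggi, and V. Saligrama, ``Non-adaptive group testing with inhibitors,'' arXiv:1410.8440, 2014.
\bibitem{CGHL21} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, and P. Loick, ``Optimal group testing,'' arXiv:1911.02287, 2019.
\bibitem{DV98} A. De Bonis and U. Vaccaro, ``Improved algorithms for group testing with inhibitors,'' \emph{Inform. Process. Lett.}, vol. 67, 1998.
\bibitem{DGV05} A. De Bonis, L. G\k{a}sieniec, and U. Vaccaro, ``Optimal two-stage algorithms for group testing problems,'' \emph{SIAM J. Comput.}, vol. 34, 2005.
\bibitem{CCF10} H. Chang, H.-B. Chen, and H.-L. Fu, ``Identification and classification problems on pooling designs for inhibitor models,'' \emph{J. Comput. Biol.}, vol. 17, 2010.
\bibitem{BKKE18} T. V. Bui, M. Kuribayashi, T. Kojima, and I. Echizen, ``Sublinear decoding schemes for non-adaptive group testing with inhibitors,'' arXiv:1805.11748, 2018.
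\bibitem{GJS15} A. Ganesan, S. Jaggi, and V. Saligrama, ``Learning immune-defectives graph through group tests,'' arXiv:1503.00555, 2015.
\bibitem{SC16} J. Scarlett and V. Cevher, ``Phase transitions in group testing,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2016.
\bibitem{Ald17} M. Aldridge, ``The capacity of Bernoulli nonadaptive group testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{JAS19} O. Johnson, M. Aldridge, and J. Scarlett, ``Performance of group testing algorithms with near-constant tests per item,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{CGHL20} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, and P. Loick, ``Information-theoretic and algorithmic thresholds for group testing,'' arXiv:1902.02202, 2019.
\bibitem{AS12} G. Atia and V. Saligrama, ``Boolean compressed sensing and noisy group testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
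\bibitem{MTT08} M. M\'ezard, M. Tarzia, and C. Toninelli, ``Group testing with random pools: Phase transitions and optimal strategy,'' \emph{J. Stat. Phys.}, vol. 131, 2008.
\bibitem{Ald19} M. Aldridge, ``Individual testing is optimal for nonadaptive group testing in the linear regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{KS64} W. Kautz and R. Singleton, ``Nonrandom binary superimposed codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 10, 1964.
\bibitem{TS20} N. Tan and J. Scarlett, ``Improved bounds and algorithms for sparsity-constrained group testing,'' arXiv:2004.03119, 2020.
\end{thebibliography}

\end{document}
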